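\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\usol}{u_{\mathrm{sol}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Soliton resolution for infinite-order multisolitons]
{An elementary proof of soliton resolution for infinite-order multisolitons of the Benjamin--Ono equation}
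\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gassot and G\'erard showed that a solution of the Benjamin--Ono equation whose initial datum is an infinite, square integrable sum of soliton profiles splits, for large times, into infinitely many solitons with distinct velocities. We give a short self-contained proof of their theorem. It is based on a nested sequence of triangular matrices, and it uses neither the Lax operator, nor G\'erard's explicit formula, nor the higher conservation laws.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

We study the large-time behavior of real-valued solutions of the Benjamin--Ono equation on the line,
\begin{equation}\label{eq:BO}
\partial_tu-\partial_x|D_x|u+\partial_x(u^2)=0,\qquad u(0,x)=u_0(x),
\end{equation}
where $|D_x|$ acts as multiplication by $|\xi|$ on the Fourier side. This model for internal waves in deep water goes back to Benjamin~\cite{Ben67} and Ono~\cite{Ono75}. Every real $u_0\in H^2(\R)$ generates a unique solution $u\in C(\R,H^2(\R))$, see~\cite{ABFS89}. This is the only result about~\eqref{eq:BO} that we shall use without proof.

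The solitons of~\eqref{eq:BO} are the traveling waves $R_p(x-c_pt)$, where $p$ lies in the open upper half-plane $\C_+$ and
\begin{equation}\label{eq:Rp}
R_p(x):=\frac{2\Im p}{|x+p|^2}=2\Re\frac{\ii}{x+p},\qquad c_p:=\frac1{\Im p}.
\end{equation}
A finite sum of profiles $R_p$ evolves as a multisoliton, which separates into solitons as $t\to\pm\infty$, see~\cite{Mat79,Sun21}. For smooth and sufficiently decaying data, Gassot, G\'erard and Miller~\cite{GGM26} obtained a resolution into finitely many solitons and radiation. Gassot and G\'erard~\cite{GG26} then introduced the following slowly decaying data, which carry infinitely many solitons.

\begin{definition}[Infinite-order multisoliton]\label{def:u0}
An infinite-order multisoliton is a function $u_0=\sum_{j\geq1}R_{p_j}$, where the sequence $(p_j)_{j\geq 1}$ in $\C_+$ satisfies
\begin{equation}\label{eq:norm}
\sum_{j,k\geq1}\frac{\Im p_j}{|p_j-\overline{p_k}|^2}<\infty.
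\end{equation}
\end{definition}

Our aim is to give an elementary proof of their main result, \cite[Theorem~1.3]{GG26}, which we state for both time directions.

\begin{theorem}[Soliton resolution]\label{thm:main}
Let $u_0$ be an infinite-order multisoliton. Then $u_0\in H^s(\R)$ for all $s\in\R$. Let $u$ be the corresponding solution of~\eqref{eq:BO}. There exist $p_1^\infty,p_2^\infty,\ldots\in\C_+$ with $\Im p_1^\infty<\Im p_2^\infty<\cdots$, whose velocities $c_j^\infty:=c_{p_j^\infty}$ are summable, such that the functions
\[
\usol^J(t,x):=\sum_{j=1}^JR_{p_j^\infty}(x-c_j^\infty t)
\]
satisfy, for each $J\geq1$,
\begin{equation}\label{eq:L2}
\lim_{t\to\pm\infty}\|u(t)-\usol^J(t)\|_{L^2}^2=2\pi\sum_{j>J}c_j^\infty.
\end{equation}
In particular, this limit tends to $0$ as $J\to\infty$. For each $t\in\R$, the full series $\usol(t):=\lim_{J\to\infty}\usol^J(t)$ is a continuous function which vanishes at infinity and lies in $\dot H^s(\R)$ for all $s\geq1/2$. For these values of $s$,
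\begin{equation}\label{eq:Hs}
\lim_{t\to\pm\infty}\Big(\|u(t)-\usol(t)\|_{L^\infty}+\|u(t)-\usol(t)\|_{\dot H^s}\Big)=0.
\end{equation}
\end{theorem}

Let us compare our proof with earlier work. The argument of~\cite{GG26} follows the strategy of~\cite{GGM26}. It starts from G\'erard's explicit formula~\cite{Ger23}, which involves two unbounded operators on the Hardy space, the Lax operator $L_{u_0}$ and the position operator $X^*$. It needs the fact that the eigenfunctions of $L_{u_0}$ lie in the domain of $X^*$, a similar fact for solutions of the inhomogeneous eigenvalue equation, Wu's identity~\cite{Wu16}, a trace formula deduced from Sun's spectral theory of multisolitons~\cite{Sun21}, and the higher conservation laws. Badreddine, Killip and Vi\c{s}an~\cite{BKV26} have since described all $L^2$ solutions in moving windows. Pan and Tian~\cite{PT26a,PT26b} have treated rough data with radiation, as well as the inverse problems raised in~\cite{GG26}. These works also rely on the Lax operator and on the explicit formula.

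Here we stay in finite dimension until the last step. We attach to $p_1,\dots,p_N$ a triangular matrix $A_N$ and a positive matrix $V_N$, such that the solution with datum $R_{p_1}+\dots+R_{p_N}$ is $-2\Im\tr(x+A_N-tV_N)^{-1}$. The point is that $A_N$ and $V_N$ are the upper left blocks of $A_{N+1}$ and $V_{N+1}$. Because of this, the eigenvalues of $V_N$, which are the soliton velocities, increase with $N$. The same nesting gives a short estimate, Proposition~\ref{prop:bound}, showing that as $N\to\infty$ the velocities do not merge and the solitons do not escape to infinity. The separation of each soliton is then uniform in $N$, and the theorem follows.

Several ingredients are known, although we prove all of them. The formulas of Section~\ref{sec:matrix} are a form of Matsuno's determinant formula~\cite{Mat79,Mat84}, of the linear system of Fokas and Ablowitz~\cite{FA83}, and of Sun's inverse spectral formula~\cite{Sun21}. The rank-one commutator relation behind them is that of Calogero--Moser pairs~\cite{KKS78,Wil98}, and $A_N$ is Liv\v{s}ic's triangular model~\cite{Liv54}. From~\cite{GG26} we take Lemma~\ref{lem:sums}, the comparison of eigenvalues with those of the truncated data, and the final interpolation. Proposition~\ref{prop:bound} is a matrix counterpart of~\cite[Proposition~3.1]{GG26}, which is also proved by absorbing a small tail. Limits of $N$-soliton solutions were studied for the Korteweg--de Vries equation in~\cite{GKZ92}, and are used for~\eqref{eq:BO} in~\cite{PT26b} to prescribe asymptotic parameters and to construct soliton gases.

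Section~\ref{sec:matrix} contains the formulas for finite multisolitons. In Section~\ref{sec:approx} we construct $A_N$ and $V_N$ and use them to approximate $u$. Section~\ref{sec:eigen} gives the uniform estimate, and Section~\ref{sec:resolution} concludes the proof. Throughout, $|\cdot|$ is the Euclidean norm on $\C^N$, $\|\cdot\|$ is the associated matrix norm, and a star denotes the conjugate transpose.

\section{A matrix formula for finite multisolitons}\label{sec:matrix}

In this section, $b\in\C^N$ is a column vector and $A,V$ are $N\times N$ matrices. We assume that $V$ is Hermitian and positive definite, and that
\begin{equation}\label{eq:rel}
A-A^*=2\ii\,bb^*,\qquad VA-A^*V=2\ii I.
\end{equation}
For real $t$ and $x$, both relations remain true when $A$ is replaced by
\[
M:=x+A-tV.
\]
Combining them, we get
\begin{equation}\label{eq:comm}
VM-MV=VA-AV=2\ii(I-bb^*V).
\end{equation}
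If $(A-tV)f=pf$ with $f\neq0$, the second relation gives $(\Im p)\,f^*Vf=|f|^2$. Thus the eigenvalues of $A-tV$ lie in $\C_+$, and $Q(t,x):=M^{-1}$ is a rational function of $x$ with no pole in $\overline{\C_+}$. We multiply the two relations for $M$ on both sides by $Q$ and $Q^*$ to obtain
\begin{equation}\label{eq:Q}
\ii(Q-Q^*)=2(Qb)(Qb)^*,\qquad \ii(VQ-Q^*V)=2Q^*Q.
\end{equation}

\begin{proposition}[Matrix formula]\label{prop:formula}
The function $v:=\ii\tr(Q-Q^*)$ solves the Benjamin--Ono equation. For each $t$, it is the sum of the profiles $R_p$, where $p$ runs over the eigenvalues of $A-tV$, counted with algebraic multiplicity.
\end{proposition}

\begin{proof}
The second assertion follows from~\eqref{eq:Rp} and $\tr Q=\sum_p(x+p)^{-1}$. Since $\ii/(x+p)$ has only positive frequencies, $|D_x|R_p=-2\Re\,(x+p)^{-2}$, and therefore $|D_x|v=-2\Re\tr(Q^2)$. By~\eqref{eq:Q}, the matrix $Q-Q^*$ has rank one, so the square of its trace is the trace of its square. Hence
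\[
v^2=-\tr\big((Q-Q^*)^2\big)=|D_x|v+2\tr(Q^*Q)=|D_x|v+\ii\tr(VQ-Q^*V).
\]
Finally, $\partial_tQ=QVQ$ and $\partial_xQ=-Q^2$ give $\partial_t\tr Q=-\partial_x\tr(VQ)$. Together with the conjugate identity, this yields $\partial_tv=-\partial_x(v^2-|D_x|v)$.
\end{proof}

We now diagonalize $V$. Let $e_1,\dots,e_N$ be an orthonormal basis with $Ve_j=c_je_j$ and $c_1\geq\dots\geq c_N>0$. In this basis, \eqref{eq:comm} reads
\[
(c_j-c_k)\,e_j^*Ae_k=2\ii\big(\delta_{jk}-c_k\,(e_j^*b)\,\overline{(e_k^*b)}\big).
\]
The case $j=k$ shows that $|e_j^*b|^2=1/c_j$, and we choose the phase of $e_j$ so that $e_j^*b=c_j^{-1/2}$. For $j\neq k$ the right-hand side is then nonzero, so $c_1>\dots>c_N$. We set $q_j:=e_j^*Ae_j$. Using also the first relation in~\eqref{eq:rel}, we find
\begin{equation}\label{eq:entries}
\Im q_j=\frac1{c_j},\qquad e_j^*Ae_k=\frac{2\ii}{c_k-c_j}\sqrt{\frac{c_k}{c_j}}\quad(k\neq j).
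\end{equation}

\begin{proposition}[Orthogonal decomposition]\label{prop:psi}
The functions $\psi_j(t,x):=\ii\sqrt{c_j}\,e_j^*Q(t,x)b$ satisfy $v=2\Re\sum_{j=1}^N\psi_j$ and
\begin{gather}
(x-c_jt+q_j)\psi_j=\ii+\sum_{k\neq j}\frac{2\ii}{c_j-c_k}\psi_k,\label{eq:system}\\
\int_\R\psi_j\overline{\psi_k}\dd x=\pi c_j\delta_{jk},\qquad\int_\R\psi_j\psi_k\dd x=0.\label{eq:orth}
\end{gather}
In particular, $\|v(t)\|_{L^2}^2=2\pi\tr V$.
\end{proposition}

\begin{proof}
Multiplying~\eqref{eq:comm} by $Q=M^{-1}$ and taking the trace gives $\tr Q=b^*VQb$. As $b^*V=\sum_j\sqrt{c_j}\,e_j^*$, this means that $\ii\tr Q=\sum_j\psi_j$. By~\eqref{eq:entries}, equation~\eqref{eq:system} is the $j$-th coordinate of $M(Qb)=b$, multiplied by $\ii\sqrt{c_j}$.

Since $Q=x^{-1}I+O(|x|^{-2})$ has no pole in $\overline{\C_+}$, Cauchy's theorem gives $\int_\R\psi_j\psi_k\dd x=0$, and $\int_{-r}^rQ\dd x\to-\ii\pi I$ as $r\to\infty$. Integrating the first identity in~\eqref{eq:Q}, we get $\int_\R(Qb)(Qb)^*\dd x=\pi I$, which proves~\eqref{eq:orth}.
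\end{proof}

\section{Approximation of the infinite-order multisoliton}\label{sec:approx}

We begin with the norms of a sum of soliton profiles, as in~\cite[Lemma~4.1]{GG26}.

\begin{lemma}[Sums of solitons]\label{lem:sums}
Let $v=\sum_jR_{z_j}$ be a finite or infinite sum with $z_j\in\C_+$, and let $S:=\sum_jc_{z_j}$. Then
\[
\|v\|_{L^2}^2=8\pi\sum_{j,k}\frac{\Im z_j}{|z_j-\overline{z_k}|^2}\geq2\pi S.
\]
If $S<\infty$, the series converges normally in $L^\infty$ and in $\dot H^s$ for all $s\geq1/2$, with
\[
\|v\|_{L^\infty}\leq2S,\qquad\|v\|_{\dot H^s}\leq C_sS^{s+1/2}.
\]
\end{lemma}

\begin{proof}
The residue theorem gives $\int_\R R_pR_q\dd x=4\pi(\Im p+\Im q)/|p-\overline q|^2$. We sum these positive terms, and keep only the diagonal ones for the lower bound. Next, the scaling $R_p(x)=c_pR_\ii(c_p(x+\Re p))$ shows that $\|R_p\|_{L^\infty}=2c_p$ and $\|R_p\|_{\dot H^s}=C_sc_p^{s+1/2}$. It remains to note that $\sum_jc_{z_j}^{s+1/2}\leq S^{s+1/2}$ for $s\geq1/2$.
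\end{proof}

From now on, $u_0=\sum_{j\geq1}R_{p_j}$ is an infinite-order multisoliton. By~\eqref{eq:norm} and Lemma~\ref{lem:sums}, it belongs to $L^2$ and to $\dot H^s$ for $s\geq1/2$, hence to every $H^s$. The partial sums $u_0^N:=\sum_{j\leq N}R_{p_j}$ increase to $u_0$, so they converge to it in $L^2$. We set
\[
\sigma:=\frac1{2\pi}\|u_0\|_{L^2}^2.
\]
Let $\beta_n:=\sqrt{\Im p_n}$, let $b_N\in\C^N$ have coordinates $\beta_1,\dots,\beta_N$, and define
\[
A_N:=\begin{pmatrix}
p_1&2\ii\beta_1\beta_2&\cdots&2\ii\beta_1\beta_N\\
0&p_2&\cdots&2\ii\beta_2\beta_N\\
\vdots&&\ddots&\vdots\\
0&\cdots&0&p_N
\end{pmatrix},
\qquad
V_N:=2\int_0^\infty\ee^{-\ii\xi A_N^*}\,\ee^{\ii\xi A_N}\dd\xi.
\]
The integral converges because the eigenvalues of $A_N$ lie in $\C_+$, and $V_N$ is positive definite.

\begin{lemma}[Nested matrices]\label{lem:nested}
The triple $(A_N,V_N,b_N)$ satisfies~\eqref{eq:rel}. For $m\leq N$, the upper left $m\times m$ block of $V_N$ is $V_m$.
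\end{lemma}

\begin{proof}
The first relation in~\eqref{eq:rel} is read off from the entries of $A_N$. The integrand $Y(\xi)$ in the definition of $V_N$ satisfies $Y'=\ii(YA_N-A_N^*Y)$, and integration over $(0,\infty)$ gives the second one. The subspace $\C^m\times\{0\}$ is invariant under $A_N$, which acts on it as $A_m$. For $f$ in this subspace, $f^*V_Nf=2\int_0^\infty|\ee^{\ii\xi A_m}f|^2\dd\xi=f^*V_mf$.
\end{proof}

Let $u^N$ be the solution given by Proposition~\ref{prop:formula} for this triple. As $A_N$ has eigenvalues $p_1,\dots,p_N$, we have $u^N(0)=u_0^N$. Proposition~\ref{prop:psi} then shows that
\begin{equation}\label{eq:trace}
\frac1{2\pi}\|u^N(t)\|_{L^2}^2=\tr V_N=\frac1{2\pi}\|u_0^N\|_{L^2}^2\nearrow\sigma\quad\text{as }N\to\infty.
\end{equation}

\begin{lemma}[Convergence of the finite multisolitons]\label{lem:conv}
For each $t\in\R$, we have $u^N(t)\to u(t)$ in $L^2(\R)$. Moreover, $\sup_t\|u(t)\|_{H^s}<\infty$ for all $s\geq0$.
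\end{lemma}

\begin{proof}
Since $u^N(t)$ is a sum of soliton profiles, Lemma~\ref{lem:sums} and~\eqref{eq:trace} bound it in every $H^s$, uniformly in $N$ and $t$. The parameters of these profiles depend continuously on $t$, so $u^N\in C(\R,H^2)$. Subtracting the equations for $u$ and $u^N$ and integrating by parts, we get
\[
\frac{\mathrm d}{\mathrm dt}\|u-u^N\|_{L^2}^2=-\int_\R\partial_x(u+u^N)\,(u-u^N)^2\dd x.
\]
On bounded time intervals, $\partial_x(u+u^N)$ is bounded in $L^\infty$ uniformly in $N$. Gronwall's lemma gives the convergence, and the $H^s$ bounds pass to the limit by weak compactness.
\end{proof}

\section{\texorpdfstring{Eigenvectors of the matrices $V_N$}{Eigenvectors of the matrices V(N)}}\label{sec:eigen}

We write $c_j^N$, $e_j^N$, $q_j^N$ and $\psi_j^N$, $1\leq j\leq N$, for the objects of Section~\ref{sec:matrix} attached to $(A_N,V_N,b_N)$. By Lemma~\ref{lem:nested} and the min-max principle for Hermitian matrices, $c_j^N$ is nondecreasing in $N$. In view of~\eqref{eq:trace} and monotone convergence,
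\begin{equation}\label{eq:cinfty}
c_j^N\nearrow c_j^\infty>0\quad\text{as }N\to\infty,\qquad\sum_{j\geq1}c_j^\infty=\sigma.
\end{equation}
The next estimate controls both the gaps between the velocities and the positions of the solitons.

\begin{proposition}[Uniform bound]\label{prop:bound}
For each $j\geq1$, there is a constant $K_j$ such that, for all $N\geq j$,
\begin{equation}\label{eq:bound}
|A_N^*e_j^N|^2=|q_j^N|^2+\frac4{c_j^N}\sum_{k\neq j}\frac{c_k^N}{(c_j^N-c_k^N)^2}\leq K_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma:=\min_{N\geq j}c_j^N>0$. By~\eqref{eq:trace}, we can fix $m\geq j$ such that $\sigma(\sigma-\tr V_m)\leq\gamma^2/4$. It suffices to consider $N\geq m$, and we omit the index $N$. By~\eqref{eq:entries},
\[
f:=A^*e_j=\overline{q_j}\,e_j+\sum_{k\neq j}\frac{2\ii}{c_j-c_k}\sqrt{\frac{c_k}{c_j}}\,e_k.
\]
This gives the equality in~\eqref{eq:bound}, and also $|(c_j-V)f|\leq2\sqrt{\sigma/\gamma}$.

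Let $P$ be the projection onto the first $m$ coordinates of the canonical basis of $\C^N$. Since $A^*$ is lower triangular, $PA^*=PA^*P$, and so $|Pf|\leq\|A_m\|$. Since $0\leq V\leq\sigma$ and the upper left block of $V$ is $V_m$,
\[
\|V(I-P)\|^2\leq\tr\big((I-P)V^2(I-P)\big)\leq\sigma(\tr V-\tr V_m)\leq\gamma^2/4.
\]
Therefore
\[
\gamma|f|\leq|(c_j-V)f|+|VPf|+|V(I-P)f|\leq2\sqrt{\sigma/\gamma}+\sigma\|A_m\|+\frac\gamma2|f|.
\]
Absorbing the last term gives a bound on $|f|$ which is independent of $N$.
\end{proof}

Because $c_k^\infty>0$, estimate~\eqref{eq:bound} forces $c_j^\infty\neq c_k^\infty$ for $j\neq k$. It also shows that each sequence $(q_j^N)_N$ is bounded. By a diagonal extraction and~\eqref{eq:entries}, there is a subsequence of $N$ along which, for every $j$,
\begin{equation}\label{eq:pinfty}
q_j^N\longrightarrow p_j^\infty,\qquad\Im p_j^\infty=\frac1{c_j^\infty},\qquad c_1^\infty>c_2^\infty>\cdots>0.
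\end{equation}
From now on, $N$ tends to infinity along this subsequence.

\section{Proof of the soliton resolution}\label{sec:resolution}

Set $\ell_j^N(t,x):=x-c_j^Nt+q_j^N$, so that $2\Re(\ii/\ell_j^N)=R_{q_j^N}(x-c_j^Nt)$. We first show that $\psi_j^N$ approaches $\ii/\ell_j^N$ for large times, uniformly for large $N$.

\begin{lemma}[Separation of one soliton]\label{lem:one}
For each $j\geq1$,
\[
\lim_{|t|\to\infty}\ \limsup_{N\to\infty}\Big\|\psi_j^N(t)-\frac{\ii}{\ell_j^N(t)}\Big\|_{L^2}=0.
\]
\end{lemma}

\begin{proof}
We again omit the index $N$. Since $\Im\ell_j=1/c_j$ and $c_j\leq\sigma$, we have $\|1/\ell_j\|_{L^\infty}\leq\sigma$ and $\|1/\ell_j\|_{L^2}^2\leq\pi\sigma$. The system~\eqref{eq:system} reads
\[
\ell_j\psi_j=\ii+g_j,\qquad g_j:=\sum_{k\neq j}\frac{2\ii}{c_j-c_k}\psi_k,
\]
and $\|g_j\|_{L^2}^2\leq\pi\sigma K_j$ by~\eqref{eq:orth} and~\eqref{eq:bound}. We have to estimate $g_j/\ell_j$.

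For $k\neq j$, the $k$-th equation of the system gives
\[
\big((c_k-c_j)t+q_j-q_k\big)\frac{\psi_k}{\ell_j}=(\ell_j-\ell_k)\frac{\psi_k}{\ell_j}=\psi_k-\frac{\ii+g_k}{\ell_j}.
\]
The right-hand side is bounded in $L^2$ uniformly in $N$ and $t$. By~\eqref{eq:cinfty} and~\eqref{eq:pinfty}, it follows that
\begin{equation}\label{eq:pair}
\limsup_{N\to\infty}\|\psi_k/\ell_j\|_{L^2}=O(|t|^{-1})\quad\text{as }|t|\to\infty.
\end{equation}
Now fix $n\geq j$ and split the sum defining $g_j$ at $k=n$. For the terms $k>n$ we use~\eqref{eq:orth} and $c_k\leq c_k^\infty$. This gives, for $N>n$,
\[
\Big\|\frac{g_j}{\ell_j}\Big\|_{L^2}\leq\sum_{k\leq n,\ k\neq j}\frac2{|c_j-c_k|}\Big\|\frac{\psi_k}{\ell_j}\Big\|_{L^2}+\frac{2\sigma}{c_j-c_{j+1}}\Big(\pi\sum_{k>n}c_k^\infty\Big)^{1/2}.
\]
The gaps in the denominators have positive limits as $N\to\infty$. We let $N\to\infty$, then $|t|\to\infty$ using~\eqref{eq:pair}, and finally $n\to\infty$.
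\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regularity of $u_0$ was proved in Section~\ref{sec:approx}. We take the points $p_j^\infty$ from~\eqref{eq:pinfty}. Their imaginary parts are strictly increasing, and their velocities are summable by~\eqref{eq:cinfty}. Put $\varepsilon_J:=\sum_{j>J}c_j^\infty$.

For $N>J$, Proposition~\ref{prop:psi} gives
\[
u^N(t)-\sum_{j\leq J}R_{q_j^N}(\cdot-c_j^Nt)=2\Re\sum_{j\leq J}\Big(\psi_j^N-\frac\ii{\ell_j^N}\Big)+2\Re\sum_{J<j\leq N}\psi_j^N.
\]
Fix $t$ and let $N\to\infty$. The left-hand side tends to $u(t)-\usol^J(t)$ in $L^2$, by Lemma~\ref{lem:conv}, \eqref{eq:cinfty} and~\eqref{eq:pinfty}. By~\eqref{eq:orth}, the squared $L^2$ norm of the last term is $2\pi\sum_{J<j\leq N}c_j^N$, which tends to $2\pi\varepsilon_J$. Hence
\[
\Big|\,\|u(t)-\usol^J(t)\|_{L^2}-\sqrt{2\pi\varepsilon_J}\,\Big|\leq2\sum_{j\leq J}\limsup_{N\to\infty}\Big\|\psi_j^N(t)-\frac\ii{\ell_j^N(t)}\Big\|_{L^2},
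\]
and~\eqref{eq:L2} follows from Lemma~\ref{lem:one}.

Let $s\geq1/2$. By Lemma~\ref{lem:sums} with $z_j=p_j^\infty-c_j^\infty t$, the series $\usol(t)$ converges normally in $L^\infty$ and in $\dot H^s$. So it is continuous, vanishes at infinity and belongs to $\dot H^s$. By Lemmas~\ref{lem:sums} and~\ref{lem:conv}, the difference $r:=u(t)-\usol^J(t)$ is bounded in $\dot H^1$ and in $\dot H^{2s}$, uniformly in $J$ and $t$. We apply to it the inequalities
\[
\|r\|_{L^\infty}^2\leq\|r\|_{L^2}\|r\|_{\dot H^1},\qquad\|r\|_{\dot H^s}^2\leq\|r\|_{L^2}\|r\|_{\dot H^{2s}},
\]
and we estimate the tail $\usol(t)-\usol^J(t)$ by Lemma~\ref{lem:sums}. Together with~\eqref{eq:L2}, this gives
\[
\limsup_{|t|\to\infty}\Big(\|u(t)-\usol(t)\|_{L^\infty}+\|u(t)-\usol(t)\|_{\dot H^s}\Big)\leq C\big(\varepsilon_J^{1/4}+\varepsilon_J+\varepsilon_J^{s+1/2}\big),
\]
with $C$ independent of $J$. Letting $J\to\infty$ proves~\eqref{eq:Hs}.
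\end{proof}

\begin{remark}
By~\eqref{eq:L2}, as $t\to\infty$ the function $u(t,\cdot+ct)$ converges weakly in $L^2$ to $R_{p_j^\infty}$ if $c=c_j^\infty$, and to $0$ for all other $c\in\R$. The parameters $p_j^\infty$ are therefore determined by $u$. In particular, they do not depend on the subsequence chosen in~\eqref{eq:pinfty}, and they coincide with those of~\cite{GG26}.
\end{remark}

\end{document}
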